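# Positive diagonal mass matrices for arbitrary tetrahedral grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Yee scheme is explicit because its mass matrices are positive and diagonal. On a tetrahedral grid this property is usually thought to require an orthogonal dual grid, which most grids and most anisotropic materials do not admit. Sparse inverse mass matrices were introduced as a substitute.

In this paper we prove that positive diagonal mass matrices giving a convergent scheme exist on every tetrahedral grid, for piecewise constant anisotropic materials. The scheme keeps one unknown per edge, one per face, and the incidence matrix of the given grid. It has no spurious modes, and the locally reconstructed fields converge with order one for regular solutions. The error constants do not depend on the grid: no Delaunay, angle or uniformity condition is needed. If boundedly many cells meet each ball of radius $h$, all entries and a stable time step are of order $h$. The construction draws two resistor networks inside the primal and dual grids. The proof combines the rigidity of trusses with an estimate of linking numbers.

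## 1. Introduction

The Yee scheme [2], the Finite Integration Technique [3] and the Cell Method [4] write Maxwell's equations with two kinds of matrices. Incidence matrices express the topological equations. *Mass matrices*, or *discrete Hodge operators*, express the constitutive equations. If the mass matrices are positive and diagonal, the scheme is a network of capacitors and inductors, and a time step involves adjacent edges and faces only.

On tetrahedral grids, positivity and diagonality have been hard to combine. The diagonal lumping of Bossavit and Kettunen [5] is positive only under conditions on the grid. The circumcentric Hodge operator needs a Delaunay grid [6], and the convergence proofs in [10, 11] assume well-centered grids. Diagonal matrices for general grids are studied in [7]. There is also a true obstruction: symmetry, positive edge weights and exactness for linear potentials cannot hold together on all triangulations [8]. See [9] for the tetrahedral case.

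Attention has therefore turned to matrices that are not diagonal but have a sparse inverse. Codecasa and Politi [12] obtained them by local inversions on dual cells. Pitassi, Trevisan and Specogna [1], whose paper is our starting point, gave explicit geometric formulas on any tetrahedral grid and left the error analysis open. Related methods were analyzed on shape-regular grids by Lee and Winther [13] and by Egger and Radu [14]. A high-order method with block-diagonal matrices is given in [15].

The aim of this paper is to show that diagonal matrices suffice. For every tetrahedral grid of a Lipschitz polyhedron we construct positive diagonal edge and face mass matrices, and we prove the following (Theorem 9).

- The fields converge with order $h$ when they are piecewise in $H^s$ with $s>1$, and with order $h^s$ when $0<s<1$.
- All resonant frequencies converge, with the correct multiplicities.
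- The error constants depend only on the domain and the materials. The grid may contain arbitrarily flat or small cells, and it need not follow the material interfaces.
- The entries and the stable time step are controlled by the number of cells in a ball of radius $h$, whatever their shapes.

The obstruction is avoided because a uniform field need not be represented by its line integrals. It may be represented by its line integrals plus a small discrete gradient, as in homogenization. We first build a consistent network at a scale $\ell$ that is a fixed multiple of $h$. In three dimensions there is room to draw this network along the edges of any grid. The unused edges must also receive positive weights. They disturb consistency, and we restore it exactly by a fixed-point argument.

Several ingredients have precedents. Camar-Eddine and Seppecher [16] use highly conducting fibres to create prescribed interactions in three-dimensional composites. Contraction and deletion of edges as limits of weights appear in [17]. Harmonic coordinates are used in [18] to obtain positive weights on adapted planar triangulations. Voronoi fluxes [19], the statics of trusses, and linking numbers in electromagnetism [23] are classical. The new points are that the grid is given, that the contrast between the weights need not grow as $h\to0$, and that the full Maxwell system is treated up to boundaries and interfaces.

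The result is an existence theorem with a constructive proof. Its constants are large, and we make no claim that the resulting matrices are competitive in practice.

Section 2 fixes the setting. Section 3 builds the coarse network, and Section 4 defines the mass matrices. Section 5 proves convergence, and Section 6 concludes.

## 2. Compatible discretization

### 2.1. Geometry of the domain and of the grid

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz polyhedron of any topology. It is divided into finitely many Lipschitz polyhedra $\Omega_m$, called *regions*. On each region the permittivity $\varepsilon$ and the permeability $\mu$ are constant symmetric positive definite matrices. Constants $c,C>0$ depend only on these data, and on the exponent $s$ where it occurs. They never depend on the grid.

Fix a face-to-face triangulation of $\bigcup_m\partial\Omega_m$. Its triangles are called *facets*, and $\Sigma$ is the union of their edges. A ball centered in $\overline\Omega$ is *flat* if it misses $\Sigma$ and meets at most one facet. We use the following standard properties of Lipschitz polyhedra; for the last one see [20].

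- **(G1)** If $B(x,t)$ is not flat, then $\operatorname{dist}(x,\Sigma)\le Ct$.
- **(G2)** For small $t$, each point of $\overline\Omega_m$ is within $Ct$ of a ball of radius $t$ contained in $\Omega_m$. Any two points $x,y\in\Omega$ are joined in $\Omega$ by a polygonal path of length at most $C|x-y|$.
- **(G3)** There are a Lipschitz vector field $\zeta$ with $|\zeta|\le1$ and a constant $c_\zeta>0$ such that, for small $t$, the ball $B(x-t\zeta(x),c_\zeta t)$ lies in $\Omega$ for $x\in\overline\Omega$, and the ball $B(x+t\zeta(x),c_\zeta t)$ misses $\overline\Omega$ for $x\in\partial\Omega$.

A *grid* $K$ is any face-to-face subdivision of $\Omega$ into tetrahedra. Let $h$ be their largest diameter, always assumed smaller than a constant $h_0$. Let $\nu$ be the largest number of tetrahedra that meet one ball of radius $h$. This number is bounded for quasi-uniform shape-regular grids, but a bound on $\nu$ puts no lower bound on angles or volumes. The dual grid is the barycentric one.

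### 2.2. Fields and degrees of freedom

We consider Maxwell's equations in a perfectly conducting cavity,
$$
\varepsilon\dot E=\operatorname{curl}H-J,\qquad \mu\dot H=-\operatorname{curl}E,\qquad n\times E=0\ \text{ on }\partial\Omega. \tag{1}
$$
Let $\mathbb C$ be the incidence matrix between the faces and the edges of $K$ that are not contained in $\partial\Omega$. The scheme is
$$
\mathbb M_\varepsilon\dot{\mathbf e}=\mathbb C^T\mathbf h-\mathbf J,\qquad \mathbb M_\mu\dot{\mathbf h}=-\mathbb C\,\mathbf e. \tag{2}
$$
A diagonal mass matrix $\mathbb M$ is a set of weights $w_e$ on the *arcs* of a graph. We treat the two matrices together, with the following notation.

| | grounded case | insulated case |
|---|---|---|
| material $\mathbb K$ | $\varepsilon$ | $\mu$ |
| fields $X$ | $H_0(\operatorname{curl})$ | $H(\operatorname{curl})$ |
| potentials $X^0$ | $H^1_0$ | $H^1$ |
| vertices | nodes of $K$ | dual nodes |
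| arcs | interior edges | dual edges of interior faces |
| grounded vertices | nodes on $\partial\Omega$ | none |

Fields carry the inner product $(u,u')=\int_\Omega\mathbb Ku\cdot u'$. Voltages on arcs carry the inner product $(\mathbf u,\mathbf u')=\mathbb M\mathbf u\cdot\mathbf u'$. The *current* of $\mathbf u$ is $\mathbf j=\mathbb M\mathbf u$. It is a *cycle* if it is conserved at every vertex that is not grounded.

Let $Z$ be the orthogonal complement of $\nabla X^0$ in $L^2(\Omega)^3$. Let $Y\subset Z$ be the orthogonal complement of all curl-free fields in $X$. Their discrete counterparts are
$$
Z_h=\{\mathbf u:\ \mathbb M\mathbf u\text{ is a cycle}\},\qquad
Y_h^\varepsilon=\mathbb M_\varepsilon^{-1}\operatorname{im}\mathbb C^T,\qquad
Y_h^\mu=\mathbb M_\mu^{-1}\operatorname{im}\mathbb C .
$$
Fields orthogonal to $Y$ are static solutions of (1) with $J=0$. The waves live in $Y$.

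A field $u\in X$ is *admissible* if there is $f\in L^2(\Omega)$ with $(u,\nabla\varphi)=\int f\varphi$ for all $\varphi\in X^0$. For $s>0$, $s\ne1$, we put
$$
\|u\|_s=\sum_m\|u\|_{H^s(\Omega_m)}+\|\operatorname{curl}u\|+\|f\|,\qquad \sigma=\min(s,1).
$$
We write $\|\cdot\|_B$ for the $L^2$ norm on a ball $B$, and extend $u$ by zero outside $\Omega$. Two known results will be used.

- **(F1)** Every $u\in X$ equals $\psi+\nabla\varphi$ with $\psi\in(X^0)^3$, $\varphi\in X^0$ and $\|\psi\|_{H^1}\le C\|u\|_X$ [21].
- **(F2)** There is $s_0\in(0,1)$ such that $\|u\|_{s_0}\le C\|u\|_X$ for all $u\in X\cap Z$ [22].

The embedding of $X\cap Z$ in $L^2$ is therefore compact, with the usual consequences. The space $\mathcal H=Z\ominus Y$ has finite dimension, and $\|u\|_X\le C\|\operatorname{curl}u\|$ on $X\cap Y$. Moreover $\varepsilon Y^\varepsilon=\operatorname{curl}H(\operatorname{curl})$ and $\mu Y^\mu=\operatorname{curl}H_0(\operatorname{curl})$.

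### 2.3. Why classical consistency must be relaxed

Divide a cubic grid into tetrahedra along the direction $(1,1,1)$. Each edge is then parallel to a vector with entries $0$ and $1$. On every edge, the integral of the uniform field $(1,1,0)$ is at least as large in modulus as that of $(1,-1,0)$. Every positive diagonal matrix thus gives the first field at least as much energy as the second.

If $\varepsilon_{12}<0$, the true energies are in the opposite order. An affine map turns this into an example with $\varepsilon=I$. Hence no positive diagonal matrix recovers the energy of uniform fields from their edge integrals, even as $h\to0$. The maps between fields and degrees of freedom have to change as well.

## 3. A consistent coarse network

Put $\ell=\lambda h$. We choose the constants $k_0,k_1,k_2,k_3,\gamma,\lambda,q,\eta_0$ in this order, and $h_0$ last.

The *bulk sites* are the points of $\ell\mathbb Z^3\cap\Omega$ at distance at least $k_0\ell$ from all facets. In the plane of each facet, fix a square lattice of spacing $\ell$. Its points in the facet at distance at least $\ell$ from $\Sigma$ are the *facet sites*. By (G1), distinct sites $x_i$ are at least $c\ell$ apart.

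In the grounded case, the sites on $\partial\Omega$ are *grounded*. All other sites are *free*. A *coarse potential* is a function on the sites that vanishes at the grounded ones.

### 3.1. Local solutions

For a flat ball $B$, let $\mathcal S(B)$ be the space of continuous functions $p$ on $B\cap\overline\Omega$ that are affine on each region and satisfy the following conditions.

- Across an interior facet, $n\cdot\mathbb K\nabla p$ is continuous.
- On $\partial\Omega$, $p=0$ in the grounded case and $n\cdot\mathbb K\nabla p=0$ in the insulated case.

If $B$ is not flat, put $\mathcal S(B)=\{0\}$. In either case, restriction to a smaller ball $B'$ maps $\mathcal S(B)$ into $\mathcal S(B')$. For an admissible field $u$, define
$$
\kappa(B)=\min_{p\in\mathcal S(B)}\|u-\nabla p\|_{B}.
$$

**Lemma 1** (Approximation). *For $r\ge1$,*
$$\sum_i\kappa(B(x_i,r\ell))^2\le Cr^5\ell^{2\sigma}\|u\|_s^2 .$$

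*Proof.* Put $t=r\ell$. Each point lies in at most $Cr^3$ of the doubled balls $B(x_i,2t)$.

If the doubled ball is not flat, take $p=0$. By (G1), these balls lie within $Ct$ of $\Sigma$. Extend each $u|_{\Omega_m}$ to $H^s(\mathbb R^3)$, and slice by planes normal to an edge of $\Sigma$. The space $H^s(\mathbb R^2)$ embeds in $L^{2/(1-s)}$ for $s<1$, and in $L^\infty$ for $s>1$. By Hölder's inequality, the $L^2$ norm of $u$ on this neighborhood of $\Sigma$ is at most $Ct^\sigma\|u\|_s$.

Now let $B'=B(x_i,2t)$ be flat. If $B(x_i,t)$ meets no facet, take $\nabla p$ equal to the mean of $u$ and use Poincaré's inequality. Otherwise the facet cuts $B'$ into two convex caps, each of inradius at least $t/2$. Let $\bar u$ be the mean of $u$ on each cap. Then $\|u-\bar u\|_{B'}$ is at most $Ct^\sigma$ times the $H^\sigma$ seminorms of $u$ on the caps.

Testing $\operatorname{curl}u$ and $\operatorname{div}\mathbb Ku$ with a cutoff function of $B'$ bounds the jumps of $\bar u$:
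$$
t^{3/2}\big(|[n\times\bar u]|+|[n\cdot\mathbb K\bar u]|\big)\le C\|u-\bar u\|_{B'}+Ct\big(\|\operatorname{curl}u\|_{B'}+\|f\|_{B'}\big).
$$
On $\partial\Omega$ we keep only the jump that corresponds to the boundary condition. Changing $\bar u$ on one cap by a vector of the size of these jumps gives the gradient of an element of $\mathcal S(B')$. Squaring and summing proves the lemma. ∎

### 3.2. Voronoi conductances

Let $\pi$ be a pair of residue classes of $\ell\mathbb Z^3$ modulo $k_1\ell\mathbb Z^3$, possibly equal. Retain all facet sites, and the bulk sites in these two classes. Divide each region $\Omega_m$ into the Voronoi cells of the retained sites in $\overline\Omega_m$, for the norm $|\xi|_m^2=\xi\cdot\mathbb K_m^{-1}\xi$.

Let $V_i^\pi$ be the union over $m$ of the cells of site $i$. Let $A_{ij}^{m,\pi}$ be the area of the interface between the cells of $i$ and $j$ inside $\Omega_m$. Define
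$$
G_{ij}=\operatorname*{mean}_\pi\sum_m\frac{A_{ij}^{m,\pi}}{|\mathbb K_m^{-1}(x_j-x_i)|}.
$$
For a piecewise Lipschitz field $D$ with continuous normal component, let $\Phi_{ij}(D)$ be the mean over $\pi$ of the flux of $D$ from $V_i^\pi$ to $V_j^\pi$. The purpose of the mean is to make many conductances uniformly positive.

Given a constant $C_1$, a pair of sites is a *brace* if the balls of radius $C_1\ell$ about both are flat and one of the following holds.

- Both are bulk sites, at distance at most $5\ell$.
- One is a bulk site and one is a facet site, at distance at most $(k_0+4)\ell$.

**Lemma 2** (Exact fluxes). *For $k_0$, then $k_1$, then $C_1$ large enough, the following hold.*

1. *$V_i^\pi\subset B(x_i,C_0\ell)$ and $0\le G_{ij}\le C\ell$.*
2. *If $x\in\partial\Omega$ and $B(x,C_1\ell)$ is flat, then $x$ lies only in cells of sites on $\partial\Omega$.*
3. *If $p\in\mathcal S(B(x_i,C_1\ell))$, then $\Phi_{ij}(\mathbb K\nabla p)=G_{ij}\,(p(x_j)-p(x_i))$.*
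4. *$G_{ij}\ge c_0\ell$ for every brace.*

*Proof.* By (G2), each point of a region is within $Ck_1\ell$ of a retained site of that region. Together with the separation of the sites, this gives the first assertion.

In a flat ball, and for $k_0$ large, a point of the facet is closer to a site of that facet than to any other site. This gives the second assertion. It also shows that the traces $A_i^\pm$ of the cells on the two sides of a facet are Voronoi cells of one planar lattice, for two possibly different norms.

Inside $\Omega_m$, the interface of $i$ and $j$ has normal parallel to $\mathbb K_m^{-1}(x_j-x_i)$. Its flux is therefore the corresponding term of $G_{ij}$ times $p(x_j)-p(x_i)$. The rest of the interface consists of $A_i^+\cap A_j^-$ and $A_j^+\cap A_i^-$. Reflection through the midpoint of $x_i$ and $x_j$ exchanges these two sets. They have equal areas and opposite orientations, so their fluxes cancel. This proves the third assertion.

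For a brace of two bulk sites, let $\pi$ consist of their classes. If $k_0$ and $k_1$ are large, their interface contains the disc of radius $\ell$ about their midpoint in the bisecting plane.

For a bulk site $i$ and a facet site $j$, retain only the class of $i$. Consider the prism over the trace of the cell of $j$, erected orthogonally for $|\cdot|_m$. In this prism, $j$ is the nearest site of the facet. The function $|x-x_i|_m^2-|x-x_j|_m^2$ is positive on the base, decreases linearly with the height, and vanishes at height at most $Ck_0\ell$. Its zero set in the prism has area at least $c\ell^2$, and it belongs to the interface when $k_1\gg k_0$.

There are only $k_1^6$ choices of $\pi$, so the fourth assertion follows. ∎

A *bar* is a pair of sites at distance at most $k_2\ell$. We take $k_2\ge\max(2C_0,k_0+4)$ so large that each point of $\partial\Omega$ is within $k_2\ell$ of a site on $\partial\Omega$, and that, by (G2),
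$$
\text{two sites at distance at most } r\ell \text{ are joined by at most } C(1+r)\text{ bars.} \tag{3}
$$
A bar with two grounded ends is *idle*. The other bars are *active*, and each is oriented starting from a free end. Vectors and matrices on bars are indexed by the active ones. For $a=(i,j)$ we write
$$
x_a=x_i,\qquad G_a=G_{ij},\qquad(\delta v)_a=v_j-v_i,\qquad \|g\|^2=\ell\sum_a g_a^2 .
$$

### 3.3. Bracing

The next lemma says that, on local solutions, any symmetric coupling between two bars can be imitated by conductances on braces. For active bars $a,b$, put
$$
r_{ab}=1+|x_a-x_b|/\ell,\qquad B^{ab}=B(x_a,C_3r_{ab}\ell).
$$
Here $C_3$ is a large constant that depends only on the data and on $k_0,\dots,k_3$. Let $\mathbf 1_a$ be the coordinate vector of $a$.

**Lemma 3** (Bracing). *There is a vector $\beta^{ab}$, supported on braces within $Cr_{ab}\ell$ of $x_a$, with $|\beta^{ab}|_1\le C^{r_{ab}}$, such that the matrix*
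$$
\mathbb O^{ab}=\tfrac12(\mathbf 1_a\mathbf 1_b^T+\mathbf 1_b\mathbf 1_a^T)-\operatorname{diag}\beta^{ab}
$$
*satisfies $\delta v\cdot\mathbb O^{ab}\delta p=0$ for every function $v$ on the sites and every $p\in\mathcal S(B^{ab})$.*

*Proof.* If $B^{ab}$ is not flat, take $\beta^{ab}=0$. Suppose it is flat.

If the ball meets no interior facet, put $y=x$. Otherwise let $n$ be the unit normal of that facet, pointing to the positive side. Put $y=x$ on the negative side, and on the positive side put
$$
y=x+\operatorname{dist}(x,\text{plane of the facet})\,\frac{(\mathbb K^--\mathbb K^+)n}{n\cdot\mathbb K^+n}.
$$
The Jacobian of this affine map is $n\cdot\mathbb K^-n/\,n\cdot\mathbb K^+n>0$. The components of $y$ satisfy the transmission conditions. A local solution is determined by its values on one side. So in all cases each $p\in\mathcal S(B^{ab})$ is an affine function of $y$.

A *load* is a family of vectors $F_k\in\mathbb R^3$ attached to sites. It is *balanced* if $\sum F_k=0$ and $\sum y_k\times F_k=0$. A *tension* $t$ in a brace $(k,l)$ is the balanced load equal to $t(y_l-y_k)$ at $l$ and to its opposite at $k$. Define a load $F$ by
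$$
\sum_kF_kv_k=\tfrac12\big[(\delta y)_a(\delta v)_b+(\delta y)_b(\delta v)_a\big]\quad\text{for all }v .
$$
It is balanced and of size at most $C\ell$. It suffices to write $F$ as a sum of tensions in braces; these tensions are the entries of $\beta^{ab}$.

Suppose first that $F$ is supported in the closure of one region. A *base* is a bulk site together with its three neighbors in the positive axis directions, provided these are bulk sites too. For a point at distance at least $(k_0+2)\ell$ from the facets, the nearest point of $\ell\mathbb Z^3$ gives a base. Hence each loaded site is joined by braces to all vertices of some base, other than itself. Moving such a point along a segment in steps of length at most $\ell$, we connect these bases to one fixed base by chains of at most $Cr_{ab}$ bases. All distinct vertices of consecutive bases are joined by braces.

A force $F_l$ at a site $l$ can be written as $\sum_kt_k(y_l-y_k)$, where $k$ runs over a base, $\sum t_k=0$ and $|t_k|\le C|F_l|/\ell$. Subtracting these tensions moves the force onto the base, and multiplies its size by at most $C$. In this way we move the whole load along the chains to the fixed base.

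What remains is a balanced load on a tetrahedron of fixed shape. Such loads form a space of dimension six, spanned by the tensions in its six edges. The sum of the moduli of all tensions used is at most $C^{r_{ab}}$.

Suppose now that $F$ has sites on both sides of an interior facet. Let $F^+$ be its part strictly on the positive side. Choose three nearby facet sites that are corners of one lattice square. There is a load $F'$ on them, of size at most $Cr_{ab}\ell$, with the same resultant and moment as $F^+$. The loads $F^+-F'$ and $F-F^++F'$ are balanced, and the first case applies to each. ∎

## 4. Diagonal mass matrices

### 4.1. Drawing the networks in the grid

We now consider the grounded and the insulated network at the same time. To each site of each network we assign a *hub* $z_i$. It lies within $\ell$ of $x_i-k_3\ell\zeta(x_i)$ if $i$ is free, and within $\ell$ of $x_i+k_3\ell\zeta(x_i)$ if $i$ is grounded. For a bar $a=(i,j)$, let $I_a$ be the oriented segment $[z_i,z_j]$.

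For $k_3$ large, (G3) gives two properties.

- **(H1)** A segment $I_a$ with two free ends is at distance at least $\ell$ from $\mathbb R^3\setminus\Omega$. The segment of an idle bar, and every grounded hub, is at distance at least $\ell$ from $\Omega$.
- **(H2)** Let $j$ be grounded. If $x\in\partial\Omega$ is within $k_2\ell$ of $x_j$, or within $\ell$ of a segment $I_a$ ending at $z_j$, then $[x,z_j]$ misses $\Omega$.

To see (H2), note that $z_j-x=t\zeta(x)+O(k_2\ell)$ for some $t\in[0,2k_3\ell]$. Since $|z_j-x|\ge(c_\zeta k_3-1)\ell$, we have $t\ge c_\zeta k_3\ell/2$. So $z_j$ lies in the exterior cone at $x$ given by (G3).

We choose the hubs one after another. Each is kept at distance at least $c\ell$ from every point, line and plane spanned by earlier hubs within distance $10(k_2+k_3)\ell$. There are boundedly many of these, so this is possible. Any two, three or four nearby hubs then span a uniformly nondegenerate simplex. Hence there is a constant $\gamma\in(0,1/10)$ with a third property.

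- **(H3)** Segments $I_a$ without a common hub are at least $10\gamma\ell$ apart. This includes segments of different networks. Distinct hubs are at least $10\gamma\ell$ apart, and so are a hub and a segment not ending at it. Segments with a common hub meet at an angle of at least $\gamma$.

We also choose the hubs generically with respect to the primal and dual grids. Finally we fix $\lambda$ so large that $h\le c\gamma^2\ell$, with $c$ a small absolute constant.

**Lemma 4** (Embedding). *In each of the two graphs there are a spanning forest and a partition of the vertices into sets $T_i$, one for each site, with the following properties.*

1. *If $i$ is free, $T_i$ is one tree, with a root $o_i$ within $h$ of $z_i$, and it contains no grounded vertex. If $j$ is grounded, $T_j$ is a possibly empty union of trees. Each of these contains exactly one grounded vertex, which is its root, and the segment from this root to $z_j$ misses $\Omega$.*
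2. *$T_i\subset B(x_i,C\ell)$.*
3. *For each active bar $a=(i,j)$ there is an arc $e_a$ from $T_i$ to $T_j$. The path from root to root through $e_a$ lies within $3\gamma\ell$ of $I_a$.*

*Proof.* A generic polygonal path in $\Omega$ passes through a sequence of tetrahedra, and consecutive ones share a face. These tetrahedra form a walk in the dual graph. Choosing a node on each crossed face gives a walk along edges of $K$. In both cases, each vertex of the walk has a *label* on the path within distance $h$, and the labels advance monotonically.

For a free site $i$, let $o_i$ be the dual node, or one of the nodes, of the tetrahedron that contains $z_i$. For an active bar $a=(i,j)$, follow $I_a$ until it reaches $z_j$ or $\partial\Omega$. This gives a walk from $o_i$ to $o_j$ or to a grounded vertex.

The *core* of a free site $i$ consists of the vertices of these walks whose labels are within $\gamma\ell$ of $z_i$. It is connected, contains $o_i$, and lies within $2\gamma\ell$ of $z_i$. By (H3), two different walks can share a vertex only if their labels are within $Ch/\gamma\le\gamma\ell$ of a common hub. So they meet only in cores.

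Stop the walk of $a$ at its first vertex in the core of $j$, or at its first grounded vertex. Let $e_a$ be its last arc. Assign the core of $i$ and all earlier vertices of the walk to $T_i$. If $j$ is grounded, assign the last vertex to $T_j$. These assignments do not conflict.

Take a spanning tree of each core. Extend it along each stopped walk, attaching every new vertex of $T_i$ by the arc that first reaches it. This gives the third property. Assign each remaining grounded vertex, as a root, to a nearest grounded site. The condition on the roots follows from (H2).

It remains to attach the other vertices. By (G2), each of them is joined to some $o_i$ by a walk of diameter at most $C\ell$. Let $W_i$ be the union of the walks that end at $o_i$. Color the sets $W_i$ with boundedly many colors, so that sets of one color are disjoint.

Treat one color at a time, and attach all unattached vertices of each $W_i$ to the current forest by arcs of $W_i$. Boundary edges are never used, since their ends are already attached. In one round, the radius of each $T_k$ about $x_k$ grows by at most $\max_i\operatorname{diam}W_i$. This proves the second property. ∎

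Let $\mathcal N$ be the set of arcs outside the forest. The arcs $e_a$ are called *resistors*, and the other arcs of $\mathcal N$ form the *background*.

Let $e\in\mathcal N$ go from $T_i$ to $T_j$. Denote by $\Gamma_e$ the path from root to root through $e$, and by $\mathbb B_{et}$ the coefficient of the forest arc $t$ in it. By (3), we can fix a chain of at most $C$ bars from $i$ to $j$. For $e=e_a$ we take the bar $a$ alone. Let $\mathbb N_{ae}$ be the coefficient of the active bar $a$ in this chain.

A ball of radius $C\ell$ meets at most $C\nu$ arcs. Hence the absolute row and column sums of $\mathbb B$, and the absolute row sums of $\mathbb N$, are at most $C\nu$. The absolute column sums of $\mathbb N$ are at most $C$.

### 4.2. The diagonal entries

Put $\eta=\eta_0\nu^{-6}$. The entries of the mass matrix are
$$
w_e=\begin{cases}
\ell/\eta & \text{on the forest},\\
G_a+q\ell/2+\tau_a & \text{on the resistor } e_a,\\
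\eta\ell & \text{on the background}.
\end{cases} \tag{4}
$$
The correction $\tau$ is supported on the braces and satisfies $|\tau|_\infty\le c_0\ell/2$. By Lemma 2, the resistors have weights between $q\ell/2$ and $C\ell$.

Let $\mathbb W=\operatorname{diag}(w_e)_{e\in\mathcal N}$, and define
$$
\mathbb S=\Big(\mathbb W^{-1}+\frac\eta\ell\,\mathbb B\mathbb B^T\Big)^{-1},\qquad \mathbb G=\mathbb N\mathbb S\mathbb N^T .
$$
Suppose that $\mathbf j=\mathbb M\mathbf u$ is conserved at every vertex that is not a root. Then $\mathbf j-\sum_{e\in\mathcal N}\mathbf j_e\Gamma_e$ has the same property and is supported on the forest, so it vanishes. Identifying $\mathbf j$ with its restriction to $\mathcal N$, we obtain
$$
\mathbf j=\sum_{e\in\mathcal N}\mathbf j_e\Gamma_e,\qquad
\Gamma_e\cdot\mathbf u=(\mathbb S^{-1}\mathbf j)_e,\qquad
\|\mathbf u\|^2=\mathbf j\cdot\mathbb S^{-1}\mathbf j. \tag{5}
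$$
Such a current is a cycle exactly when $\delta v\cdot\mathbb N\mathbf j=0$ for all coarse potentials $v$. Thus $\mathbb G$ is the conductance matrix of the grid as seen from the roots.

**Lemma 5** (Choice of the correction). *If $q$ and then $\eta_0$ are small enough, there is a correction $\tau$ such that $c\ell\,\mathbb I\le\mathbb G\le C\ell\,\mathbb I$ and*
$$
\mathbb G=\operatorname{diag}(G)+\sum_{a,b}\mathbb E_{ab}\,\mathbb O^{ab},\qquad|\mathbb E_{ab}|\le\ell\,q^{r_{ab}}. \tag{6}
$$

*Proof.* Define the symmetric matrix $\mathbb E(\tau)=\mathbb G-\operatorname{diag}(G+\tau)$, and expand
$$
\mathbb G=\sum_{n\ge0}(-\eta/\ell)^n\,\mathbb N\,\mathbb W(\mathbb B\mathbb B^T\mathbb W)^n\,\mathbb N^T .
$$
The term $n=0$ is $\operatorname{diag}(G+\tau)+(q\ell/2)\mathbb I$ plus a contribution of the background. The entries of this contribution are at most $C\nu\eta\ell$, and they vanish for $r_{ab}>C$.

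For $n\ge1$, the entries of the $n$th term are at most $C\nu\ell(C\nu^2\eta)^n\le\ell(C\eta_0)^n$, and they vanish for $r_{ab}>Cn$. Their Lipschitz constants with respect to $\tau$ are at most $(n+1)(C\eta_0)^n$. So for $\eta_0$ small in terms of $q$,
$$
|\mathbb E_{ab}(\tau)|\le\ell q^{r_{ab}},\qquad
|\mathbb E_{ab}(\tau)-\mathbb E_{ab}(\tau')|\le q^{r_{ab}}|\tau-\tau'|_\infty .
$$
We also get $\|\mathbb E-(q\ell/2)\mathbb I\|\le q\ell/4$, which gives the bounds on $\mathbb G$.

Consider the map $\tau\mapsto-\sum_{a,b}\mathbb E_{ab}(\tau)\beta^{ab}$. A given brace occurs in $\beta^{ab}$ for at most $Cn^6$ pairs with $n\le r_{ab}<n+1$. By Lemma 3, the map has Lipschitz constant at most $C\sum_{n\ge1}n^6(Cq)^n\le Cq$ in the maximum norm. Its values have size at most $Cq\ell$.

For $q$ small it is therefore a contraction of the set of corrections. At its fixed point, $\operatorname{diag}\tau+\mathbb E=\sum\mathbb E_{ab}\mathbb O^{ab}$, which is (6). ∎

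From now on, $\mathbb M_\varepsilon$ and $\mathbb M_\mu$ are given by (4) with this $\tau$.

### 4.3. Reconstruction and interpolation operators

Let $g$ be a vector on the bars. For $x\in\Omega_m$, choose a nearest base in $\Omega_m$; by (G2) it is within $C\ell$ of $x$. Let the components of $R_0g(x)$ be the values $g_a/\ell$ on the three axis bars of this base, taken in the positive directions. The *reconstruction* of a voltage $\mathbf u$ is
$$
R\mathbf u=R_0g,\qquad g_a=\Gamma_{e_a}\cdot\mathbf u .
$$
Its value at $x$ uses only arcs within $Ch$ of $x$.

Clearly $\|R_0g\|\le C\|g\|$. Each path $\Gamma_{e_a}$ has at most $C\nu$ forest arcs, of weight $\ell/\eta\ge\nu\ell$, and each forest arc lies on boundedly many such paths. The Cauchy–Schwarz inequality gives $\|R\mathbf u\|\le C\|\mathbf u\|$.

Let $\varrho$ be a radial mollifier of radius $\gamma\ell$. Let $\phi_a=\varrho*I_a$ be the smoothed unit current along $I_a$, so that $\|\phi_a\|\le C\ell^{-1/2}$. Define
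$$
\langle u\rangle_a=\int\phi_a\cdot u,\qquad
Q\mathbf u=\mathbb K^{-1}\sum_a(\mathbb N\mathbf j)_a\,\phi_a\Big|_\Omega\quad(\mathbf u\in Z_h).
$$
Then $(Q\mathbf u,u)=\langle u\rangle\cdot\mathbb N\mathbf j$ and $\|\langle u\rangle\|\le C\|u\|$. Since $\mathbb G\le C\ell\,\mathbb I$, (5) gives $|\mathbb N\mathbf j|^2\le C\ell\|\mathbf u\|^2$, and hence $\|Q\mathbf u\|\le C\|\mathbf u\|$.

For $\varphi\in X^0$ we have $\langle\nabla\varphi\rangle=\delta v$ with $v_i=(\varrho*\varphi)(z_i)$. By (H1), $v$ is a coarse potential. So $Q$ maps $Z_h$ into $Z$.

Let $P_0:Z\to Z_h$ be the adjoint of $Q$. The *interpolation* $P:Y\to Y_h$ is $P_0$ followed by the orthogonal projection onto $Y_h$. Evaluating it requires a static solve, and it is applied only to the data.

## 5. Error analysis

### 5.1. Constitutive equations

Let $(\theta_i)$ be a Lipschitz partition of unity on $\overline\Omega$, with $\operatorname{supp}\theta_i\subset B(x_i,2C_0\ell)$ and $|\nabla\theta_i|\le C/\ell$. For a coarse potential $v$, put $v^\sharp=\sum v_i\theta_i$. In the grounded case we omit the terms whose support meets $\partial\Omega$. Then $v^\sharp\in X^0$.

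**Lemma 6** (Consistency). *Let $u$ be admissible, and put $\mathcal E=\ell^\sigma\|u\|_s$. There is a coarse potential $\chi$ such that $g=\langle u\rangle+\delta\chi$ satisfies*
$$
\|R_0g-u\|\le C\mathcal E, \tag{7}
$$
$$
\Big|\delta v\cdot\mathbb Gg-\int fv^\sharp\Big|\le C\mathcal E\|\delta v\|\quad\text{for all coarse potentials }v, \tag{8}
$$
$$
|\langle\psi\rangle\cdot\mathbb Gg-(u,\psi)|\le C\mathcal E\|\psi\|_{H^1}\quad\text{for all }\psi\in(X^0)^3. \tag{9}
$$

*Proof.* **The corrector.** Put $B_i=B(x_i,C_2\ell)$. We take $C_2$ so large that the concentric ball $\frac12B_i$ contains the supports of $\phi_a$ for all bars at $i$, and the $C_1\ell$-neighborhood of $\operatorname{supp}\theta_i$. We take $C_3$ so large that $B^{ab}$ contains $B_k$ for every site $k$ that occurs in $\mathbb O^{ab}$ or lies within $3k_2\ell$ of $x_a$.

Let $p^i$ attain $\kappa(B_i)$. In the grounded case, extend local solutions by zero outside $\Omega$. Define
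$$
\chi_i(p)=p(x_i)-(\varrho*p)(z_i),\qquad\chi_i=\chi_i(p^i).
$$
These numbers vanish at grounded sites.

Let $a=(i,j)$, let $B$ be a ball containing $B_i\cup B_j$, and let $p\in\mathcal S(B)$. Then $(\delta p)_a=\langle\nabla p\rangle_a+\chi_j(p)-\chi_i(p)$. By minimality, $\|\nabla(p^i-p)\|_{B_i}\le2\|u-\nabla p\|_B$. This gradient is constant on each cap of $B_i$, and a cap that meets $\frac12B_i$ has volume at least $c\ell^3$. Therefore
$$
\ell^{3/2}\|\nabla(p^i-p)\|_{L^\infty(\frac12B_i)}+\ell^{1/2}|g_a-(\delta p)_a|\le C\|u-\nabla p\|_B . \tag{10}
$$
Apply this to the axis bars of each base, with a ball of radius $C\ell$ that contains all points using the base. With Lemma 1, this proves (7).

**A conservative flux.** Put $D=\sum_i\theta_i\mathbb K\nabla p^i$. This field is piecewise Lipschitz and has a continuous normal component. In the insulated case, $D\cdot n=0$ on $\partial\Omega$. Since $\operatorname{div}D=\sum_i\nabla\theta_i\cdot\mathbb K(\nabla p^i-u)$, Lemma 1 gives
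$$
\|D-\mathbb Ku\|+\ell\|\operatorname{div}D\|\le C\mathcal E. \tag{11}
$$
Let $p$ attain $\kappa(B^{aa})$. By Lemma 2,
$$G_ag_a-\Phi_a(D)=G_a(g-\delta p)_a-\Phi_a(D-\mathbb K\nabla p).$$
By (10), this is at most $C\ell^{1/2}\kappa(B^{aa})$ in modulus. Thus
$$
\ell^{-1}\sum_a|G_ag_a-\Phi_a(D)|^2\le C\mathcal E^2. \tag{12}
$$
By (6) and (12), we may replace $\mathbb Gg$ in (8) and (9) by $\Phi(D)+\sum\mathbb E_{ab}\mathbb O^{ab}g$.

**Proof of (8).** Fix $\pi$, and let $v^\flat=v_i$ on $V_i^\pi$. By (3),
$$\|\nabla v^\sharp\|+\ell^{-1}\|v^\flat-v^\sharp\|\le C\|\delta v\|.$$
Here we use that each omitted site is within $C\ell$ of a grounded one.

On $\partial\Omega$ we have $v^\flat D\cdot n=0$. In the grounded case this follows from the second assertion of Lemma 2, because $p^i\neq0$ only when $B_i$ is flat. By the divergence theorem, $\delta v\cdot\Phi(D)$ is the mean over $\pi$ of
$$
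-\int v^\flat\operatorname{div}D=-\int(v^\flat-v^\sharp)\operatorname{div}D+\int(D-\mathbb Ku)\cdot\nabla v^\sharp+\int fv^\sharp .
$$
By (11), the first two terms on the right are at most $C\mathcal E\|\delta v\|$.

Next let $p$ attain $\kappa(B^{ab})$. By Lemma 3 and (10),
$$
|\mathbb E_{ab}\,\delta v\cdot\mathbb O^{ab}g|=|\mathbb E_{ab}\,\delta v\cdot\mathbb O^{ab}(g-\delta p)|\le C(Cq)^{r_{ab}}\kappa(B^{ab})\|\delta v\|_{B^{ab}},
$$
where the last norm includes only the bars in $B^{ab}$. By Lemma 1 and the Cauchy–Schwarz inequality, the pairs with $n\le r_{ab}<n+1$ contribute at most $Cn^7(Cq)^n\mathcal E\|\delta v\|$. The sum over $n$ converges, which proves (8).

**Proof of (9).** Extend $\psi$ boundedly to $H^1(\mathbb R^3)^3$, by zero in the grounded case. By (H1), this does not change $\langle\psi\rangle$. If a ball $B$ of radius $r\ell$ contains the support of $\phi_a$, with $a=(i,j)$, and $\psi_B$ is the mean of $\psi$ on $B$, then Poincaré's inequality gives
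$$
|\langle\psi\rangle_a-\psi_B\cdot(z_j-z_i)|\le Cr\ell^{1/2}\|\nabla\psi\|_B. \tag{13}
$$

Take $B=B^{ab}$ and $v_k=\psi_B\cdot z_k$, and let $p$ attain $\kappa(B)$. By Lemma 3,
$$
\langle\psi\rangle\cdot\mathbb O^{ab}g=\langle\psi\rangle\cdot\mathbb O^{ab}(g-\delta p)+(\langle\psi\rangle-\delta v)\cdot\mathbb O^{ab}\delta p .
$$
Using (10) for both $p$ and $0$, we see that $|\delta p|\le C\ell^{-1/2}\|u\|_B$ on the bars involved. After multiplication by $\mathbb E_{ab}$, the right side is therefore at most
$$
C(Cq)^{r_{ab}}\big(\kappa(B)\|\psi\|_B+\ell\|u\|_B\|\nabla\psi\|_B\big).
$$
As before, these terms sum to at most $C\mathcal E\|\psi\|_{H^1}$.

Finally fix $\pi$, and put $v^\flat(x)=\psi_{B_i}\cdot(z_i-x)$ on $V_i^\pi$. The divergence theorem gives
$$
\sum_i\int_{V_i^\pi}D\cdot\psi_{B_i}=\int v^\flat\operatorname{div}D+\sum_{(i,j)}\int_{\partial V_i^\pi\cap\partial V_j^\pi}(v^\flat_j-v^\flat_i)\,D\cdot n-\int_{\partial\Omega}v^\flat D\cdot n .
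$$
By (11) and Poincaré's inequality, the left side is $(u,\psi)+O(\mathcal E\|\psi\|_{H^1})$. The volume term on the right is $O(\mathcal E\|\psi\|_{H^1})$, since $\|v^\flat\|\le C\ell\|\psi\|_{H^1}$.

By (13), the jump $v_j^\flat-v_i^\flat$ equals $\langle\psi\rangle_a+O(\ell^{1/2}\|\nabla\psi\|_{B_i\cup B_j})$. For idle bars $\langle\psi\rangle_a=0$, by (H1). In the grounded case, also $|v^\flat|\le C\ell^{1/2}\|\nabla\psi\|_{B_i}$ on $\partial\Omega\cap\partial V_i^\pi$, since $\psi$ vanishes on a fixed fraction of $B_i$. In the insulated case the boundary term is zero.

Each of these surfaces has area at most $C\ell^2$, and on it $|D|\le C\ell^{-3/2}\|u\|_{B(x_i,C\ell)}$. So the surface errors sum to at most $C\ell\|u\|\|\nabla\psi\|$. Taking the mean over $\pi$ gives $\langle\psi\rangle\cdot\Phi(D)=(u,\psi)+O(\mathcal E\|\psi\|_{H^1})$, which proves (9). ∎

### 5.2. Topological equations

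Let $\mathcal A:Y^\mu\to Y^\varepsilon$ be the vector potential operator, and $\mathcal A_h:Y_h^\mu\to Y_h^\varepsilon$ its discrete counterpart. They are defined by
$$
\mathcal AH\in H_0(\operatorname{curl}),\quad\operatorname{curl}\mathcal AH=\mu H,\qquad\mathbb C\,\mathcal A_h\mathbf h=\mathbb M_\mu\mathbf h .
$$
The adjoint satisfies $\operatorname{curl}\mathcal A^*E=\varepsilon E$. Both $\mathcal A$ and $\mathcal A^*$ are bounded into the corresponding space $X$.

The number $(\mathbf e,\mathcal A_h\mathbf h)$ is the linking number of the two currents. This is why the shapes of the cells play no role.

**Lemma 7** (Linking). *A voltage $\mathbf u\in Z_h$ lies in $Y_h$ if and only if $Q\mathbf u\in Y$. For $\mathbf e\in Y_h^\varepsilon$ and $\mathbf h\in Y_h^\mu$,*
$$
|(\mathbf e,\mathcal A_h\mathbf h)-(Q\mathbf e,\mathcal AQ\mathbf h)|\le C\ell\,\|\mathbf e\|\,\|\mathbf h\|. \tag{14}
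$$

*Proof.* We regard currents as real polygonal 1-chains. For $e\in\mathcal N$, join the two ends of $\Gamma_e$ to their hubs by segments. Close the resulting path with the segments $I_a$ of the chain of bars chosen for $e$, including the idle ones. This gives a loop $L_e$ with at most $C\nu$ sides and diameter at most $C\ell$.

For a cycle $\mathbf j$, put $\bar{\mathbf j}=\sum_a(\mathbb N\mathbf j)_aI_a$. By (5),
$$
\mathbf j=\bar{\mathbf j}+\sum_{e\in\mathcal N}\mathbf j_eL_e . \tag{15}
$$
Indeed, the segments added at free hubs cancel by conservation. In the grounded case, (15) holds up to a chain outside $\Omega$, by Lemma 4 and (H1). In the insulated case it holds exactly, and all its terms lie in $\Omega$.

Each $L_e$ bounds a 2-chain made of at most $C\nu$ triangles, of diameter at most $C\ell$. In the grounded case we take a cone. In the insulated case we can stay inside $\Omega$: by (G3), a translation of length $O(\ell)$ moves the loop through $\Omega$ into a ball contained in $\Omega$, where we take a cone. For a resistor $e_a$, in either case, we take a cone inside the $3\gamma\ell$-neighborhood of $I_a$, which is convex.

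Thus $\mathbf j$ and $\bar{\mathbf j}$ are homologous, modulo $\mathbb R^3\setminus\Omega$ in the grounded case and inside $\Omega$ in the insulated case. The condition $\mathbf u\in Y_h$ says that $\mathbf j$ is a boundary in this sense. The condition $Q\mathbf u\in Y$ says that $\int_{\bar{\mathbf j}}\varrho*k=0$ for all curl-free $k\in X$. By de Rham's theorem, this holds exactly when $\bar{\mathbf j}$ is a boundary. The first assertion follows.

Now let $\mathbf d=\mathbb M_\varepsilon\mathbf e$ and $\mathbf b=\mathbb M_\mu\mathbf h$, and write $\tilde L_f$ for the loops of the dual graph. By genericity, the primal chains in (15) are disjoint from the dual ones.

Let $\alpha$ be a boundary modulo $\mathbb R^3\setminus\Omega$, and let $\alpha'$ be a disjoint boundary in $\Omega$. Denote by $\operatorname{Lk}(\alpha,\alpha')$ the intersection number of $\alpha$ with a 2-chain in $\Omega$ bounded by $\alpha'$. It is bilinear, it ignores the parts of $\alpha$ outside $\Omega$, and it is the usual linking number when $\alpha$ is closed.

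The dual faces, with coefficients $\mathcal A_h\mathbf h$, form a 2-chain in $\Omega$ bounded by $\mathbf b$. Hence $(\mathbf e,\mathcal A_h\mathbf h)=\operatorname{Lk}(\mathbf d,\mathbf b)$.

By Stokes' theorem, $(Q\mathbf e,\mathcal AQ\mathbf h)$ is the mean of the linking numbers of translates of $\bar{\mathbf d}$ and $\bar{\mathbf b}$ by vectors of length at most $\gamma\ell$. By (H1) and (H3), these translations do not change the linking number. Hence $(Q\mathbf e,\mathcal AQ\mathbf h)=\operatorname{Lk}(\bar{\mathbf d},\bar{\mathbf b})$.

By (15), the difference in (14) is
$$
\sum_e\mathbf d_e\operatorname{Lk}(L_e,\bar{\mathbf b})+\sum_f\mathbf b_f\operatorname{Lk}(\bar{\mathbf d},\tilde L_f)+\sum_{e,f}\mathbf d_e\mathbf b_f\operatorname{Lk}(L_e,\tilde L_f).
$$
We compute these numbers with the small 2-chains above. By (H3), resistors contribute nothing to the first two sums, and pairs of resistors contribute nothing to the third.

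In general position a segment meets a triangle at most once. So the difference is at most $C\nu^2\sum'|\mathbf d_e||\mathbf b_f|$. Here the sum runs over the pairs of arcs outside the forests that are within $C\ell$ of each other and include a background arc.

For such pairs $w_ew_f\le C\eta\ell^2$, and each arc has at most $C\nu$ partners. The Cauchy–Schwarz inequality gives the bound $C\nu^3\eta^{1/2}\ell\|\mathbf e\|\|\mathbf h\|$. Since $\eta=\eta_0\nu^{-6}$, this is (14). ∎

In particular, $P$ is the adjoint of $Q:Y_h\to Y$.

**Lemma 8** (Interpolation). *For $u\in X\cap Y$ and $k\in X$,*
$$
\|RPu-u\|\le C\ell^\sigma\|u\|_s,\qquad|(QPu-u,k)|\le C\ell^\sigma\|u\|_s\|k\|_X. \tag{16}
$$

*Proof.* We first prove (16) with $P_0$ in place of $P$, for all $u\in X\cap Z$. By (5) and the description of the cycles, the current of $P_0u$ is $\mathbb S\mathbb N^T\hat g$. Here $\hat g-\langle u\rangle$ is the gradient of a coarse potential, and $\delta v\cdot\mathbb G\hat g=0$ for all coarse potentials $v$.

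Take $g$ from Lemma 6, so that $\hat g-g=\delta v$ for some $v$. By (8) with $f=0$,
$$
c\|\delta v\|^2\le\delta v\cdot\mathbb G\delta v=-\delta v\cdot\mathbb Gg\le C\mathcal E\|\delta v\| .
$$
Thus $\|\hat g-g\|\le C\mathcal E$. Since $RP_0u=R_0\hat g$, the first estimate follows from (7).

Since $(QP_0u,\psi)=\langle\psi\rangle\cdot\mathbb G\hat g$, (9) gives $|(QP_0u-u,\psi)|\le C\mathcal E\|\psi\|_{H^1}$ for $\psi\in(X^0)^3$. The field $QP_0u-u$ lies in $Z$, so (F1) gives the second estimate.

By Lemma 7, $Y_h$ is the orthogonal complement of $P_0\mathcal H$ in $Z_h$. Let $k\in\mathcal H$. The estimate just proved and (F2) give $\|P_0k\|^2\ge(1-C\ell^{s_0})\|k\|^2$. For $u\in X\cap Y$ we also have
$$
|(P_0u,P_0k)|=|(QP_0u-u,k)|\le C\mathcal E\|k\| .
$$
Hence $\|P_0u-Pu\|\le C\mathcal E$, and (16) follows. ∎

### 5.3. Maxwell's equations

We can now prove the main result. The operators $P$, $Q$ and $R$ act on pairs of fields componentwise. Let $\omega_1\le\omega_2\le\cdots$ be the positive resonant frequencies of (1), repeated according to multiplicity. Let $\omega_{h,k}$ be those of (2), with $\omega_{h,k}=\infty$ beyond the last one.

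**Theorem 9** (Diagonal Yee scheme). *Let $K$ be any tetrahedral grid of $\Omega$ with $h\le h_0$. The diagonal matrices (4) have the following properties, where $h_0$, $c$ and $C$ do not depend on $K$.*

1. **Positivity and time step.** *All diagonal entries lie between $c\nu^{-6}h$ and $C\nu^6h$. The leapfrog discretization of (2) is stable for $\Delta t\le c\nu^{-7}h$.*

2. **Fields.** *Let $U=(E,H)$ solve (1), with $U(0)\in Y^\varepsilon\times Y^\mu$ and $\varepsilon^{-1}J(t)\in Y^\varepsilon$. Put $\Xi=(\varepsilon^{-1}\operatorname{curl}H,\,-\mu^{-1}\operatorname{curl}E)$. Suppose that $U$ is continuous and $\Xi$ is continuously differentiable in time, as admissible fields with the norm $\|\cdot\|_s$. Let $U_h=(\mathbf e,\mathbf h)$ solve (2) with $U_h(0)=PU(0)$ and $\mathbf J=\mathbb M_\varepsilon P(\varepsilon^{-1}J)$. Then*
$$
\|RU_h(t)-U(t)\|\le C(1+t)\,h^{\min(s,1)}\max_{[0,t]}\big(\|U\|_s+\|\Xi\|_s+\|\dot\Xi\|_s\big).
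$$

3. **Spectrum.** *With $s_0$ as in (F2),*
$$
\sup_{k\ge1}\big|\omega_{h,k}^{-2}-\omega_k^{-2}\big|\le Ch^{s_0}.
$$
*If all electric and magnetic modes of frequency $\omega_k$ have finite norm $\|\cdot\|_s$, then $|\omega_{h,k}-\omega_k|\le C_kh^{\min(s,1)}$ for $h\le h_k$. The constants $C_k$ and $h_k$ do not depend on $K$.*

*Proof.* The bounds on the entries follow from (4). A face has three edges, and an interior edge lies in at most $\nu$ faces, so $\|\mathbb C\|^2\le3\nu$. The largest frequency of (2) is therefore at most $\sqrt{3\nu}/(\eta\ell)\le C\nu^7/h$. The leapfrog scheme is stable when $\Delta t$ times this frequency is less than $2$. This proves the first assertion.

Define $\mathcal T(E,H)=(-\mathcal AH,\mathcal A^*E)$, and define $\mathcal T_h$ in the same way. Both operators are skew-adjoint, and $\mathcal T_h$ is invertible. By (14), $\|\mathcal T_h-P\mathcal TQ\|\le C\ell$. Moreover,
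$$
\mathcal T_hP-P\mathcal T=(\mathcal T_h-P\mathcal TQ)P+P\mathcal T(QP-I).
$$
The operator $\mathcal T$ is bounded into $X$, so by duality (16) gives $\|\mathcal T(QP-I)W\|\le C\ell^\sigma\|W\|_s$. Hence, for pairs $W$ with components in $X\cap Y$,
$$
\|(\mathcal T_hP-P\mathcal T)W\|\le C\ell^\sigma\|W\|_s. \tag{17}
$$

Put $F=(\varepsilon^{-1}J,0)$. Equations (1) and (2) read
$$
\dot U+F=\Xi,\qquad\mathcal T\Xi=U,\qquad\mathcal T_h(\dot U_h+PF)=U_h .
$$
Let $\Theta=U_h-PU$ and $\rho=(P\mathcal T-\mathcal T_hP)\Xi$. Then $\mathcal T_h\dot\Theta=\Theta+\rho$, so
$$
\frac{d}{dt}(\Theta+\rho)=\mathcal T_h^{-1}(\Theta+\rho)+\dot\rho .
$$
Since $\mathcal T_h^{-1}$ is skew-adjoint and $\Theta(0)=0$,
$$
\|\Theta(t)\|\le\|\rho(0)\|+\|\rho(t)\|+\int_0^t\|\dot\rho\| .
$$
Now $RU_h-U=R\Theta+(RPU-U)$. The second assertion follows from (16), (17) and the bound on $R$.

The numbers $\omega_{h,k}^{-2}$ are the eigenvalues of $\mathcal A_h^*\mathcal A_h$. The numbers $\omega_k^{-2}$ are those of $\mathcal A\mathcal A^*$. By (16) and (F2),
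$$
\|\mathcal A^*(QP-I)\mathcal A\|+\|\mathcal A(QP-I)\mathcal A^*\|\le C\ell^{s_0}.
$$
By (14), $\mathcal A_h^*\mathcal A_h$ is within $C\ell$ of $P\mathcal A^*QP\mathcal AQ$. It is therefore within $C\ell^{s_0}$ of $P\mathcal A^*\mathcal AQ$. This last operator has the same nonzero eigenvalues as $\mathcal AQP\mathcal A^*$, which is within $C\ell^{s_0}$ of $\mathcal A\mathcal A^*$. Weyl's inequality gives the uniform estimate.

Finally, let $\mathcal V$ be the eigenspace of $-\mathcal T^2$ for $\omega_k^{-2}$. It has finite dimension and is invariant under $\mathcal T$. For $W\in\mathcal V$ and small $h$, (16) gives $\|PW\|\ge\frac12\|W\|$. Applying (17) to $W$ and to $\mathcal TW$ gives
$$
\|(\mathcal T_h^2+\omega_k^{-2})PW\|\le C_k\ell^\sigma\|W\| .
$$
So $-\mathcal T_h^2$ has at least $\dim\mathcal V$ eigenvalues within $C_k\ell^\sigma$ of $\omega_k^{-2}$. By the uniform estimate, for small $h$ it has exactly $\dim\mathcal V$ eigenvalues in a fixed neighborhood of $\omega_k^{-2}$, and $\omega_{h,k}^{-2}$ is one of them. ∎

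### 5.4. A formulation with one unknown per element

The application considered in [1] is a Poisson problem with one potential per tetrahedron. The insulated construction gives such a scheme in which each cell is coupled only to its face neighbors, by positive conductances. Let $\mathbb D$ be the incidence matrix between cells and interior faces.

**Corollary 10** (Two-point fluxes). *Let $\varphi$ solve $-\operatorname{div}\mathbb K\nabla\varphi=f\in L^2(\Omega)$, with $n\cdot\mathbb K\nabla\varphi=0$ on $\partial\Omega$. Let $\mathbb M$ be the matrix (4) of the insulated case for $\mathbb K$. Let $\mathbf f$ equal $\int f\theta_i$ at the root $o_i$, and zero at all other dual nodes. Then the system $\mathbb D\mathbb M\mathbb D^T\boldsymbol\varphi=\mathbf f$ has a solution, unique up to a constant, and on every grid with $h\le h_0$,*
$$
\|R(-\mathbb D^T\boldsymbol\varphi)-\nabla\varphi\|\le Ch^{\min(s,1)}\|\nabla\varphi\|_s .
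$$

*Proof.* The dual graph is connected and the entries of $\mathbf f$ sum to zero, so the system is solvable. Let $\hat v$ collect the values of $\boldsymbol\varphi$ at the roots. The current is conserved away from the roots, so (5) gives $\delta v\cdot\mathbb G\delta\hat v=\int fv^\sharp$ for all $v$.

For $u=\nabla\varphi$, the vector $g$ of Lemma 6 is the gradient of a coarse potential. Hence (8) gives $\|\delta\hat v-g\|\le C\mathcal E$. Since $R(-\mathbb D^T\boldsymbol\varphi)=R_0\delta\hat v$, (7) completes the proof. ∎

## 6. Conclusions

Every tetrahedral grid carries a convergent Yee scheme with positive diagonal mass matrices, for piecewise constant anisotropic materials. An orthogonal dual grid is therefore not needed for convergence, and neither are off-diagonal entries. What must be given up, as Section 2.3 shows, is the interpretation of each unknown as a line integral of the field.

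The construction has two limitations. It resolves the field only at the scale $\lambda h$, and both $\lambda$ and the contrast $\eta^{-2}$ are large. Also, we prove order one for the frequencies of regular modes, whereas edge elements attain order two on shape-regular grids. We leave open whether positive diagonal matrices can attain order two on general grids, and how far numerical optimization of the weights can reduce the constants.
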